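# Optimal constants and symmetry in the logarithmic Hardy inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal constant and the extremals of the weighted logarithmic Hardy inequality of del Pino, Dolbeault, Filippas and Tertikas. At the critical exponent $\gamma=d/4$, the constant is the larger of the radial constant and the Euclidean logarithmic Sobolev constant. The linear instability of radial extremals gives the exact threshold for symmetry breaking if and only if $\gamma\ge(d^2+4d+2)/(4d)$. Between these two values of $\gamma$, the threshold is expressed through the unique monotone solution of an ordinary differential equation, and radial and non-radial extremals coexist on it. The proofs rest on two sharp entropy-energy inequalities on the sphere.

## 1. Introduction and main results

Let $d\ge2$, $a<(d-2)/2$ and $\Lambda:=\big(\frac{d-2}2-a\big)^2$. The weighted Hardy inequality reads
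$$\Lambda\int_{\mathbb R^d}\frac{u^2}{|x|^{2(a+1)}}\,dx\le\int_{\mathbb R^d}\frac{|\nabla u|^2}{|x|^{2a}}\,dx .$$
It holds on the completion $\mathcal D^{1,2}_a(\mathbb R^d)$ of $\mathcal D(\mathbb R^d\setminus\{0\})$ for the norm given by its right hand side. All functions below are real valued. Del Pino, Dolbeault, Filippas and Tertikas [6] proved that, if the integral on the left equals $1$, then
$$\int_{\mathbb R^d}\frac{u^2}{|x|^{2(a+1)}}\log\big(|x|^{d-2-2a}u^2\big)\,dx\le2\gamma\log\Big[\mathsf C(\gamma,\Lambda)\int_{\mathbb R^d}\frac{|\nabla u|^2}{|x|^{2a}}\,dx\Big]\tag{1}$$
for $\gamma\ge d/4$, with $\gamma>1/2$ if $d=2$. Throughout, $\mathsf C(\gamma,\Lambda)$ is the optimal constant, and
$$n:=d-1,\qquad m:=4\gamma-1\ge n .$$
The optimal constant among radial functions, computed in [6], is
$$\mathsf C^*(\gamma,\Lambda)=\frac1{4\gamma}\Big(\frac2{\pi e\,|\mathbb S^n|^2}\Big)^{\frac1{4\gamma}}\Big(\frac m\Lambda\Big)^{\frac m{4\gamma}} .$$
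It is also shown there that the radial extremals are linearly unstable, so that $\mathsf C>\mathsf C^*$, when
$$\Lambda>\Lambda_{\rm FS}(\gamma):=mn/4 .$$
The range in which $\mathsf C=\mathsf C^*$ was left open.

Dolbeault and Esteban [7] proved that extremals exist if $\gamma>d/4$. They also proved existence if $\gamma=d/4$, $d\ge3$ and $\Lambda$ is smaller than
$$\Lambda_\star:=\frac{\pi e\,n}2\,|\mathbb S^n|^{-2/n}.$$
Dolbeault, Esteban, Tarantello and Tertikas [13] showed that a curve separates symmetry from symmetry breaking. They found that it lies strictly below $\Lambda_{\rm FS}$ for $\gamma$ close to $d/4$, and their criterion for symmetry breaking reduces to $\Lambda>\Lambda_\star$ at $\gamma=d/4$. The best symmetry result for (1) that we know is due to Dolbeault, Esteban, Filippas and Tertikas [10]. It covers a range $\Lambda\le\Lambda_0(\gamma,d)$ with $\Lambda_0<(d-1)(\gamma-\frac34)$, which never reaches $\Lambda_{\rm FS}$ and excludes the case $a=0$, $\gamma=d/4$. The sharp symmetry theorem of Dolbeault, Esteban and Loss [12] concerns Caffarelli-Kohn-Nirenberg inequalities with interpolation exponent $\theta=1$, whereas (1) arises in the limit $\theta\to0$.

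Our first result settles the critical case. It includes the endpoint $d=2$, $\gamma=1/2$, which is excluded in [6].

**Theorem A.** *Let $d\ge2$ and $\gamma=d/4$. For every $\Lambda>0$,*
$$\mathsf C(d/4,\Lambda)=\max\Big\{\mathsf C^*(d/4,\Lambda),\ \frac2{\pi de}\Big\}.$$
*If $\Lambda\le\Lambda_\star$, then $\mathsf C=\mathsf C^*$ and the extremals are exactly the radial ones. If $\Lambda>\Lambda_\star$, then $\mathsf C=2/(\pi de)>\mathsf C^*$ and there is no extremal.*

We shall see that $\Lambda_\star\ge(d-1)(d-2)/4$. Hence, for $a=0$ and $d\ge3$, the optimal constant in [6, Theorem A] is the radial one:
$$\mathsf C_{\rm LH}=\frac4d\,\frac{\Gamma(d/2)^{2/d}}{\pi\,(8\pi e)^{1/d}}\Big[\frac{d-1}{(d-2)^2}\Big]^{1-\frac1d}.$$

The second result says exactly when the symmetry breaking condition of [6] is sharp. Let
$$m_*:=\frac{(n+2)(n+3)}{n+1},\qquad\gamma_*:=\frac{m_*+1}4=\frac{d^2+4d+2}{4d}.$$

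**Theorem B.** *Let $d\ge2$. If $\gamma\ge\gamma_*$, then $\mathsf C=\mathsf C^*$ if and only if $\Lambda\le\Lambda_{\rm FS}(\gamma)$, and in this range all extremals are radial. If $d/4\le\gamma<\gamma_*$, then $\mathsf C>\mathsf C^*$ for some $\Lambda<\Lambda_{\rm FS}(\gamma)$.*

To describe the remaining cases, let $\mu$ be the uniform probability measure on $\mathbb S^n$. For $f\in H^1(\mathbb S^n)$ with $\int f^2d\mu=1$, set
$$\mathcal I[f]:=\int|\nabla f|^2d\mu,\qquad\mathcal E[f]:=\int f^2\log f^2\,d\mu .$$
A *profile* with parameter $\lambda>0$ is a positive, nondecreasing, nonconstant solution $v\in C^\infty([-1,1])$ of
$$(1-z^2)\,v''-n\,z\,v'+\lambda\,v\log v=0 .\tag{2}$$
We regard $v$ as a function of $z=\xi\cdot\omega$, where $\omega\in\mathbb S^n$ and $\xi$ is a unit vector.

**Theorem C.** *Let $d\ge2$. A profile exists if and only if $\lambda>n$, and it is unique. Let $f_\lambda$ be its positive multiple normalized in $L^2(\mu)$, let $f_\lambda:=1$ for $\lambda\le n$, and write $I(\lambda):=\mathcal I[f_\lambda]$, $E(\lambda):=\mathcal E[f_\lambda]$.*

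*(i) If $\gamma>d/4$, then for every $\Lambda>0$,*
$$2\gamma\log\frac{\mathsf C(\gamma,\Lambda)}{\mathsf C^*(\gamma,\Lambda)}=\max_{\lambda\ge n}\Big[E(\lambda)-\frac m2\log\Big(1+\frac{I(\lambda)}\Lambda\Big)\Big].$$
*The extremals of (1) are exactly the normalized multiples of*
$$|x|^{-\sqrt\Lambda}\,\exp\Big(-\frac{\Lambda+I(\lambda)}m\,\big(\log|x|-s_0\big)^2\Big)\,f_\lambda\Big(\xi\cdot\frac x{|x|}\Big),$$
*where $s_0\in\mathbb R$, $|\xi|=1$ and $\lambda$ realizes the maximum.*

*(ii) If $d/4<\gamma<\gamma_*$, then $\mathsf C=\mathsf C^*$ if and only if*
$$\Lambda\le\Lambda_{\rm s}(\gamma):=\min_{\lambda>n}\frac{I(\lambda)}{e^{2E(\lambda)/m}-1},$$
*and $\Lambda_\star\le\Lambda_{\rm s}(\gamma)<\Lambda_{\rm FS}(\gamma)$. All extremals are radial if $\Lambda<\Lambda_{\rm s}$, none is radial if $\Lambda>\Lambda_{\rm s}$, and both kinds occur if $\Lambda=\Lambda_{\rm s}$.*

Theorems A and B have the following counterparts on the sphere. In both, $n\ge1$ and $\int f^2d\mu=1$.

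**Theorem A′.** *We have $\mathcal E[f]\le\frac n2\log\big(1+\mathcal I[f]/\Lambda_\star\big)$, with equality only for constants. The value $\Lambda_\star$ cannot be increased.*

**Theorem B′.** *Let $m\ge n$. The inequality $\mathcal E[f]\le\frac m2\log\big(1+\frac4{mn}\mathcal I[f]\big)$ holds for all $f$ if and only if $m\ge m_*$. In that case equality holds only for constants.*

For $n\ge2$, Bakry's entropy-energy inequality [1, Section 6.8] is the inequality of Theorem A′ with $n(n-1)/4$ in place of $\Lambda_\star$. This gives the lower bound on $\Lambda_\star$ announced above. Together with Proposition 2 below, Bakry's inequality already yields the value of $\mathsf C_{\rm LH}$. That value also follows from the logarithmic Sobolev inequality of Li and Wang [15] on the shrinking cylinder. The difficulty in Theorem A is to reach $\Lambda_\star$. In the language of [4], Theorem A′ identifies the second best constant of the sphere.

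The inequality of Theorem B′ was known for $m\ge4(n+2)^2/(4n-1)$ by the *carré du champ* method [9, 11]. For $n=1$ this gives $m\ge12$, while $m_*=6$. First and second order transitions in related problems are studied in [3, 8], partly by formal expansions and numerics. Sharp Gagliardo-Nirenberg inequalities on the sphere also appear in the recent preprints [17, 19]; we have not examined whether their methods give another route to Theorem A′.

Section 2 reduces (1) to a variational problem on the sphere. Section 3 contains the main estimates, which concern the profiles. Theorems A and A′ are proved in Section 4, and Theorems B, B′ and C in Section 5.

## 2. Reduction to the sphere

We use the Euclidean logarithmic Sobolev inequality [14, 18]: if $g\in H^1(\mathbb R^j)$ and $\|g\|_2=1$, then
$$\int_{\mathbb R^j}g^2\log g^2\,dx\le\frac j2\log\Big(\frac2{\pi ej}\int_{\mathbb R^j}|\nabla g|^2dx\Big).\tag{3}$$
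By [5], equality holds exactly for the functions $c\,e^{-t|x-x_0|^2}$.

### 2.1. Ground states

Let $\Sigma:=\{f\in H^1(\mathbb S^n):f\ge0,\ \int f^2d\mu=1\}$. Replacing $f$ by $|f|$ changes neither $\mathcal I$ nor $\mathcal E$, so it suffices to work in $\Sigma$. Define
$$J[f]:=\mathcal E[f]-\frac m2\log\Big(1+\frac{\mathcal I[f]}\Lambda\Big),\qquad F(\lambda):=\inf_\Sigma\Big(\mathcal I-\frac\lambda2\,\mathcal E\Big).$$
Minimizers for $F(\lambda)$ are called *ground states*.

For $\ell>2$, Jensen's inequality gives $\mathcal E[f]\le\frac{2\ell}{\ell-2}\log\|f\|_\ell$. The Gagliardo-Nirenberg inequality, with $\ell$ close to $2$, then gives
$$\mathcal E[f]\le\frac n2\log\big(1+\mathcal I[f]\big)+C_n .\tag{4}$$
Moreover $\mathcal E$ is weakly sequentially continuous on $H^1(\mathbb S^n)$. Hence ground states exist for every $\lambda>0$, and $J$ has a maximizer if $m>n$.

**Lemma 1.** *A ground state is either $1$ or a multiple of a profile with parameter $\lambda$. A maximizer $f$ of $J$ is a ground state for $\lambda=4(\mathcal I[f]+\Lambda)/m$.*

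*Proof.* A positive multiple $v$ of a ground state $f$ solves $-\Delta v=\lambda v\log v$. Elliptic regularity and Vázquez's strong maximum principle [16] show that $v$ is positive and smooth. It is therefore real analytic.

We use polarization, as in [2]. For $\xi\ne0$, let $\sigma$ be the reflection in $\xi^\perp$ and $H:=\{\omega:\xi\cdot\omega>0\}$. The function equal to $\max(f,f\circ\sigma)$ on $H$ and to $\min(f,f\circ\sigma)$ elsewhere is again a ground state, hence analytic. If $f>f\circ\sigma$ somewhere in $H$, this function coincides with $f$ on an open set, and so everywhere. Thus $f-f\circ\sigma$ has constant sign on $H$.

With $P:=\int f\,\omega\,d\mu$, we have
$$P\cdot\xi=\int_H(f-f\circ\sigma)\,\xi\cdot\omega\,d\mu ,$$
so $f\ge f\circ\sigma$ on $H$ whenever $P\cdot\xi\ge0$. Taking $\xi=\omega_1-\omega_2$, we see that $P\cdot\omega_1\ge P\cdot\omega_2$ implies $f(\omega_1)\ge f(\omega_2)$. Thus $f$ is constant, or a nondecreasing function of $z=P\cdot\omega/|P|$. A smooth zonal function is smooth in $z\in[-1,1]$, and the equation becomes (2).

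If $f$ maximizes $J$, then for every $g\in\Sigma$,
$$\mathcal E[g]-\mathcal E[f]\le\frac m2\log\frac{\mathcal I[g]+\Lambda}{\mathcal I[f]+\Lambda}\le\frac m2\,\frac{\mathcal I[g]-\mathcal I[f]}{\mathcal I[f]+\Lambda}.$$
This is the second assertion. $\square$

The last step is the analogue of the reparametrization used in [8, 10].

### 2.2. Separation of variables

Set $u(x)=|x|^{-\sqrt\Lambda}\,w(s,\omega)$ with $s=\log|x|$ and $\omega=x/|x|$. As in [6], this turns (1) into
$$\int_{\mathcal C}w^2\log w^2\le2\gamma\log\Big[\mathsf C\Big(\int_{\mathcal C}|\nabla w|^2+\Lambda\Big)\Big],\qquad\int_{\mathcal C}w^2=1,\tag{5}$$
for $w\in H^1(\mathcal C)$, where $\mathcal C=\mathbb R\times\mathbb S^n$. The next result is a scale invariant form of the classical tensorization argument.

**Proposition 2.** *For $m\ge n$ and $\Lambda>0$, we have $2\gamma\log(\mathsf C/\mathsf C^*)=\sup_\Sigma J$. The extremals of (5) are the normalized multiples of*
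$$f(\omega)\exp\Big(-\frac{\Lambda+\mathcal I[f]}m\,(s-s_0)^2\Big),\tag{6}$$
*where $f$ maximizes $J$ and $s_0\in\mathbb R$.*

*Proof.* Given $w$, let $f(\omega)^2:=|\mathbb S^n|\int_{\mathbb R}w^2ds$ and $t:=\int_{\mathcal C}|\partial_sw|^2$. By the Cauchy-Schwarz inequality, $f\in\Sigma$ and $\mathcal I[f]\le\int_{\mathcal C}|\nabla_\omega w|^2$.

Where $f>0$, write $w=|\mathbb S^n|^{-1/2}f\varphi$, so that $\int\varphi^2ds=1$. Apply (3) with $j=1$ to $\varphi(\cdot,\omega)$, and then Jensen's inequality for the measure $f^2d\mu$. This gives
$$\int_{\mathcal C}w^2\log w^2\le\mathcal E[f]+\frac12\log\frac{2t}{\pi e|\mathbb S^n|^2}.$$
The function $t\mapsto\frac12\log t-\frac{m+1}2\log(t+\mathcal I[f]+\Lambda)$ has its unique maximum at $t=(\mathcal I[f]+\Lambda)/m$. Consequently
$$\int_{\mathcal C}w^2\log w^2-2\gamma\log\Big(\int_{\mathcal C}|\nabla w|^2+\Lambda\Big)\le2\gamma\log\mathsf C^*+J[f].$$
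For any $f\in\Sigma$, the normalized function (6) gives equality in each step. This proves the formula.

If $w$ is an extremal, then $f$ maximizes $J$, so it is smooth and positive by Lemma 1. Since $\int\varphi\,\nabla_\omega\varphi\,ds=0$,
$$\int_{\mathcal C}|\nabla_\omega w|^2=\mathcal I[f]+\int f^2\int_{\mathbb R}|\nabla_\omega\varphi|^2\,ds\,d\mu .$$
Equality forces $\varphi$ to be independent of $\omega$. It is a Gaussian by the equality case of (3), and its width is fixed by the value of $t$. $\square$

## 3. The profiles

Let $v$ be a profile, and set
$$\nu:=1-z^2,\quad N:=n+2,\quad\delta:=\lambda-n,\quad p:=v'/v .$$
On zonal functions, $d\mu$ is proportional to $\nu^{n/2-1}dz$. Dividing (2) by $v$ gives
$$\nu p'+\nu p^2-nzp+\lambda\log v=0 .\tag{7}$$
Differentiating (7), we obtain
$$\big(\nu^{N/2}v^2p'\big)'=\nu^{n/2}v^2p\,(2zp-\delta).\tag{8}$$

### 3.1. Shape and uniqueness

**Lemma 3.** *On $[-1,1]$ we have $v'>0$ and $v''\ge0$. Moreover $\delta>0$, and $q:=1/p$ satisfies $0\le q'\le1$.*

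*Proof.* Since $\int v\log v\,d\mu=0$ and $v$ is not constant, $v(-1)<1$. Equation (2) at $z=-1$ then gives $v'(-1)>0$. Differentiating (2) yields
$$\big(\nu^{N/2}v''\big)'=-\nu^{n/2}v'\,(\delta+\lambda\log v).$$
The last factor is nondecreasing, so $\nu^{N/2}v''$ is first nondecreasing and then nonincreasing. It vanishes at $\pm1$, hence $v''\ge0$ and $v'>0$.

The function $v'$ is not constant, since otherwise (2) would make $v\log v$ affine. Integrating (8), we get
$$\delta\int_{-1}^1\nu^{n/2}vv'\,dz=2\int_{-1}^1\nu^{n/2}z\,v'^2\,dz>0 ,$$
so $\delta>0$.

Suppose that $y:=\nu^{N/2}v^2p'$ is positive on an interval $(z_1,z_2)$ and vanishes at its ends. Then $y'(z_3)>0$ at some interior point $z_3$. By (8), $2z_3p(z_3)>\delta$, so $z_3>0$ and $zp$ increases on $(z_3,z_2)$. Thus $y'>0$ on $(z_3,z_2)$, which contradicts $y(z_2)=0$. Hence $p'\le0$, that is, $q'\ge0$.

Finally, $v''=vp^2(1-q')$ gives $q'\le1$. $\square$

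In terms of $q$, equation (8) reads
$$\nu q''=-2\nu\,\frac{q'(1-q')}q+z\,(Nq'-2)+\delta q\quad\text{on }[-1,1].\tag{9}$$
This form of the equation has a comparison principle.

**Proposition 4.** *For each $\lambda>n$ there is exactly one profile. For every $\lambda>0$, the ground states are the rotations of $f_\lambda$. The functions $I$ and $E$ are continuous, $F'=-E/2$, and $F=0$ on $(0,n]$.*

*Proof.* Let $q_1,q_2$ come from two profiles with the same $\lambda$, and suppose that $\psi:=q_1-q_2$ has a positive maximum. At an endpoint, (9) gives $N\psi'(\pm1)=\mp\delta\,\psi(\pm1)$, which excludes a positive maximum there. At an interior maximum, $q_1'=q_2'=:c\in[0,1]$ and
$$\nu\psi''=2\nu\,c(1-c)\Big(\frac1{q_2}-\frac1{q_1}\Big)+\delta\psi>0,$$
which is impossible. Exchanging the indices, we get $q_1=q_2$. The two profiles then coincide by (7).

If $\lambda\le n$, Lemmas 1 and 3 show that $1$ is the only ground state. If $\lambda>n$, normalized multiples of $1+\varepsilon z$ show that $F(\lambda)<0$. The ground states are then nonconstant, and a profile exists.

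If $\lambda_j\to\lambda>0$, then $f_{\lambda_j}$ is bounded in $H^1$ by (4), and its weak limit points are ground states for $\lambda$. Hence $E$ is continuous. The inequality $F(\lambda')\le F(\lambda)-\frac12(\lambda'-\lambda)E(\lambda)$, valid for all $\lambda,\lambda'$, gives $F'=-E/2$. Finally, $I=F+\lambda E/2$ is continuous. $\square$

### 3.2. A pointwise estimate

**Lemma 5.** *The function $r:=-p'/p=q'/q$ satisfies $0\le Nr\le2p-\delta z$ on $[-1,1]$.*

*Proof.* The lower bound is in Lemma 3. With $\zeta:=\delta zq$ and $h:=Nq'-2+\zeta$, the upper bound means $h\le0$. By (9),
$$h'=\frac{Nz}\nu\,h+(N+1)\,\delta q+\frac{(h+2-\zeta)(2h-\zeta-2n)}{Nq}.$$
We write this as
$$h'=\Big(\frac{Nz}\nu+\alpha\Big)h+\frac G{Nq},\qquad G:=(\zeta-2)(\zeta+2n)+N(N+1)\,\delta q^2,$$
where $\alpha$ is continuous on $[-1,1]$. If $\Theta:=\nu^{N/2}\exp(-\int_0^z\alpha)$, then $(\Theta h)'=\Theta G/(Nq)$.

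Suppose that $h>0$ somewhere, and take a component of $\{h>0\}\cap(-1,1)$. The function $\Theta h$ vanishes at both ends of this component. So $G$ is positive at some point of it and negative at a later one. In between, there is a point where
$$h>0,\qquad G=0,\qquad G'\le0 .$$
At this point, $G=0$ forces $\zeta<2$, and $h>0$ gives $Nq'>2-\zeta>0$. Using $q\zeta'=\delta q^2+\zeta q'$ and $G=0$, we find
$$\begin{aligned}qG'&=2(\zeta+n-1)\,\delta q^2+q'\big[4n+\zeta^2+N(N+1)\,\delta q^2\big]\\&>\delta q^2\big[2(\zeta+n-1)+(n+3)(2-\zeta)\big]\\&=(n+1)(4-\zeta)\,\delta q^2>0 .\end{aligned}$$
This is a contradiction. $\square$

### 3.3. Energy estimates

Write $\langle\phi\rangle:=\int\phi\,f_\lambda^2\,d\mu$, so that $I=I(\lambda)=\langle\nu p^2\rangle$. Define
$$k(\lambda):=\frac4n\,I(\lambda)-\delta,\qquad b:=m_*-n=\frac{4n+6}{n+1}.$$

**Proposition 6.** *For every $\lambda>n$,*
$$\frac\delta{\lambda+1}\le k(\lambda)\le\min\Big\{\frac{b\,\delta}\lambda,\,1\Big\}\qquad\text{and}\qquad\langle\nu\rangle\le\frac n\lambda .$$
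*In particular, $4I(\lambda)<m_*(\lambda-n)$.*

*Proof.* *Step 1: identities.* Integration by parts and (8) give, for smooth $\phi$,
$$\langle\nu\phi'+(2\nu p-nz)\phi\rangle=0,\qquad\langle\nu^2p'\phi'\rangle=\langle\nu p\,\phi\,(\delta-2zp)\rangle.\tag{10}$$
Set
$$T:=\langle\nu zp\rangle,\quad S:=\langle\nu^2zp\rangle,\quad Q_j:=\langle\nu^2p^{2-j}r^j\rangle\quad(j=0,1,2).$$
Since $v^2p=vv'$ is increasing, $T$ and $S$ are positive. The $Q_j$ are nonnegative.

The first identity in (10), with $\phi=z$ and $\phi=\nu p$, gives
$$(n+1)\langle\nu\rangle+2T=n,\qquad NT=2Q_0-Q_1.\tag{11}$$
The second one, with $\phi=q$, $\phi=z$ and $\phi=\nu q$, gives
$$\delta\langle\nu\rangle=2T-Q_2,\qquad2I=\delta T+2Q_0+Q_1,\tag{12}$$
$$2\langle\nu^2zr\rangle=\delta\langle\nu^2\rangle-2S+\langle\nu^3r^2\rangle.\tag{13}$$
Eliminating $\langle\nu\rangle$ and $Q_0$ from (11) and (12), we obtain $2I=(\lambda+2)T+2Q_1$ and
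$$n\delta=2(\lambda+1)T-(n+1)Q_2,\qquad nk=2T+4Q_1+(n+1)Q_2.\tag{14}$$
Thus $nk\ge2T\ge n\delta/(\lambda+1)$, which is the lower bound.

*Step 2: bounds on $Q_1$ and $Q_2$.* Multiplying Lemma 5 by $\nu^2p$ and averaging gives
$$NQ_1\le2Q_0-\delta S\le2Q_0 .$$
Let $\beta:=2/N\in(0,1)$. The function $2p-(1-\beta)\delta z$ is a convex combination of $2p$ and $2p-\delta z$, so it is nonnegative. Using Lemma 5 twice,
$$N^2r^2+2\delta zr=Nr\,(Nr+\beta\delta z)\le(2p-\delta z)\big(2p-(1-\beta)\delta z\big).$$
Multiply by $\nu^2$, average, and use (13):
$$N^2Q_2\le4Q_0-2(1-\beta)\,\delta S-\delta^2\big\langle\nu^2\big(1-(1-\beta)z^2\big)\big\rangle\le4Q_0 .$$

By (11) and the bound on $Q_1$, we have $2(n+1)Q_0\le N^2T$. Therefore
$$(n+1)Q_1\le NT,\qquad(n+1)Q_2\le2T .$$
Now (14) gives $2\lambda T\le n\delta$ and $nk\le2bT$. Hence $k\le b\delta/\lambda$, and
$$4I=n\delta+nk<(n+b)\,\delta=m_*\delta .$$
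By (12), we also get $\langle\nu\rangle\le2T/\delta\le n/\lambda$.

*Step 3: $k\le1$.* This is the classical curvature-dimension estimate. On the sphere, $\varphi:=\log v$ solves $\Delta\varphi+|\nabla\varphi|^2+\lambda\varphi=0$. Bochner's formula gives
$$\frac1{2v^2}\operatorname{div}\big(v^2\nabla|\nabla\varphi|^2\big)=|\nabla^2\varphi|^2-(\delta+1)|\nabla\varphi|^2 .$$
Since $\langle\Delta\varphi\rangle=-2I$, we conclude that
$$(\delta+1)\,I=\langle|\nabla^2\varphi|^2\rangle\ge\frac1n\langle\Delta\varphi\rangle^2=\frac4n\,I^2 .\qquad\square$$

## 4. The critical case. Proof of Theorems A and A′

### 4.1. Concentration

Take $g\in C_c^\infty(\mathbb R^n)$ almost optimal in (3), and concentrate it at a point of $\mathbb S^n$ in normal coordinates. By the definition of $\Lambda_\star$, this produces a sequence $g_j\in\Sigma$ such that
$$\mathcal I[g_j]\to\infty,\qquad\liminf_{j\to\infty}\Big(\mathcal E[g_j]-\frac n2\log\frac{\mathcal I[g_j]}{\Lambda_\star}\Big)\ge0.\tag{15}$$
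We need the opposite bound along the ground states.

**Lemma 7.** *As $\lambda\to\infty$, we have $I(\lambda)\sim n\lambda/4$ and $\limsup\big(E(\lambda)-\frac n2\log\frac{I(\lambda)}{\Lambda_\star}\big)\le0$.*

*Proof.* The first assertion follows from $0\le k\le1$.

Fix $\theta\in(0,\pi/2)$ and let $c:=f_\lambda(\cos\theta)$. We have $f_\lambda\ge c$ on $\{z\ge\cos\theta\}$ and $\langle\nu\rangle\le n/\lambda$, so $c=O(\lambda^{-1/2})$. The function $g:=(f_\lambda-c)_+$ is supported in a cap of radius $\theta$, and $0\le f_\lambda-g\le c$. The derivative of $t^2\log t^2$ is bounded by $C(1+t^2)$. Hence
$$M:=\int g^2d\mu=1+O(\lambda^{-1/2}),\qquad\int g^2\log g^2d\mu=E(\lambda)+O(\lambda^{-1/2}).$$

Let $g^\#$ be the radial nonincreasing function on $\mathbb R^n$ with $|\{g^\#>t\}|=|\mathbb S^n|\,\mu(\{g>t\})$ for $t>0$. The perimeters of a small cap and of a Euclidean ball of the same volume have ratio close to $1$. By the coarea formula,
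$$\int_{\mathbb R^n}|\nabla g^\#|^2dx\le(1+\eta)\,|\mathbb S^n|\,I(\lambda),$$
where $\eta$ depends only on $\theta$ and tends to $0$ with it.

Apply (3) to $g^\#/\sqrt{M|\mathbb S^n|}$. Since $(M-1)\log I(\lambda)\to0$, we get
$$E(\lambda)\le\frac n2\log\frac{(1+\eta)I(\lambda)}{\Lambda_\star}+o(1).$$
Letting $\theta\to0$ concludes the proof. $\square$

### 4.2. Proof of Theorem A′

Let $\lambda_\star:=4\Lambda_\star/n$, $\kappa:=n-\lambda_\star$ and
$$D(\lambda):=\frac{4F(\lambda)}{n\lambda}+\frac{\lambda_\star}\lambda-1-\log\frac{\lambda_\star}\lambda .$$
If $f\in\Sigma$ is not constant, choose $\lambda=\lambda_\star+\frac4n\mathcal I[f]>\lambda_\star$. Then
$$\mathcal E[f]\le\frac2\lambda\big(\mathcal I[f]-F(\lambda)\big)=\frac n2\log\Big(1+\frac{\mathcal I[f]}{\Lambda_\star}\Big)-\frac n2\,D(\lambda).$$
It is therefore enough to show that $D>0$ on $(\lambda_\star,\infty)$. This is clear when $\lambda\le n$, since $F(\lambda)=0$ there.

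For $\lambda>n$, we use the variable $t:=\delta/\lambda=1-n/\lambda\in(0,1)$ and regard $k$ as a function of $t$. Proposition 4 gives $(F/\lambda)'=-I/\lambda^2$, and Proposition 6 bounds $k$:
$$n\,\frac{dD}{dt}=\kappa-k,\qquad t-\frac{t(1-t)}n\le k\le\min\{bt,1\}.\tag{16}$$
For the lower bound we used $\delta/(\lambda+1)\ge t(1-1/\lambda)$. By Lemma 7, $\liminf_{\lambda\to\infty}D(\lambda)\ge0$. We shall integrate (16) from both ends of $(0,1)$.

Suppose that $D\le0$ at some $t\in(0,1)$. Integrating from $t$ to $1$ gives
$$0\ge nD\ge\int_t^1(k-\kappa)\,d\tau\ge(1-t)\Big[\frac{1+t}2-\frac{(1-t)(1+2t)}{6n}-\kappa\Big].$$
Since $(1-t)(1+2t)\le9/8$, it follows that
$$\kappa\ge\frac{1+t}2-\frac3{16n}\ge\frac5{16}.\tag{17}$$
In particular, at $\lambda=n$ we have $nD(n)=-\kappa-n\log(1-\kappa/n)\ge\kappa^2/(2n)$. Integrating (16) from $0$ to $t$ now gives
$$0\ge nD\ge\frac{\kappa^2}{2n}+\kappa t-\int_0^t\min\{b\tau,1\}\,d\tau.\tag{18}$$

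*Case $t\le1/b$.* Here $t<1/4$ and the integral is at most $t/2$. By (17), the right hand side of (18) is at least
$$\frac{\kappa^2}{2n}-\frac{3t}{16n}\ge\frac1n\Big(\frac{25}{512}-\frac{24}{512}\Big)>0,$$
a contradiction.

*Case $t>1/b$.* Inequality (18) becomes
$$0\ge\frac{\kappa^2}{2n}-(1-\kappa)\,t+\frac1{2b},$$
so $\kappa<1$. By (17), $t\le2\kappa-1+\frac3{8n}$. We also have
$$(1-\kappa)(2\kappa-1)=\frac18-2\Big(\kappa-\frac34\Big)^2,\qquad\frac1{2b}=\frac18-\frac1{16n+24}.$$
Substituting and multiplying by $n$, we obtain
$$0\ge2n\Big(\kappa-\frac34\Big)^2+\frac{\kappa^2}2-\frac38(1-\kappa)-\frac n{16n+24}.$$
For $n=1$, the right hand side is $\frac52\kappa^2-\frac{21}8\kappa+\frac{29}{40}$. For $n\ge2$, it is at least $\frac92\kappa^2-\frac{45}8\kappa+\frac{29}{16}$. These polynomials have discriminants $-\frac{23}{64}$ and $-\frac{63}{64}$, so both are positive. This is again a contradiction.

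Thus $D>0$ on $(\lambda_\star,\infty)$. The optimality of $\Lambda_\star$ follows from (15). $\square$

### 4.3. Proof of Theorem A

Here $m=n$. If $\Lambda\le\Lambda_\star$, Theorem A′ shows that $\sup J=0$ and that $1$ is the only maximizer. If $\Lambda>\Lambda_\star$, it shows that
$$J[f]\le\frac n2\log\frac{1+\mathcal I[f]/\Lambda_\star}{1+\mathcal I[f]/\Lambda}<\frac n2\log\frac\Lambda{\Lambda_\star}.$$
By (15), the last quantity equals $\sup J$, which is therefore not attained. Since
$$\mathsf C^*(d/4,\Lambda)=\frac2{\pi de}\Big(\frac{\Lambda_\star}\Lambda\Big)^{n/d},$$
Proposition 2 gives all the assertions. $\square$

## 5. Symmetry and symmetry breaking. Proof of Theorems B, B′ and C

For $m\ge n$, define
$$L(m):=\inf_{f\in\Sigma,\ f\ne1}\frac{\mathcal I[f]}{e^{2\mathcal E[f]/m}-1}.$$
By Proposition 2, $\mathsf C=\mathsf C^*$ if and only if $\Lambda\le L(m)$. If $\Lambda<L(m)$, the only maximizer of $J$ is $1$. The function $L$ is nondecreasing, and $L(n)=\Lambda_\star$ by Theorem A′.

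### 5.1. Proof of Theorems B and B′

Let $m\ge m_*$ and $\Lambda\le mn/4$. Since $m>n$, the functional $J$ has a maximizer. If it is not constant, Lemma 1 and Proposition 4 show that it is a rotation of $f_\lambda$, with $\lambda>n$ and
$$4I(\lambda)=m\lambda-4\Lambda\ge m(\lambda-n)\ge m_*(\lambda-n).$$
This contradicts Proposition 6. Hence $1$ is the only maximizer, and $L(m)\ge mn/4$.

For the converse statements, we expand around the constant function. Let
$$Y:=z^2-\frac1{n+1},\qquad\rho:=\varepsilon z+\frac n{2(n+2)}\,\varepsilon^2\,Y,$$
and let $g_\varepsilon$ be the normalization of $1+\rho$. We have $-\Delta z=nz$, $-\Delta Y=2(n+1)Y$, and
$$\int z^2d\mu=\frac1{n+1},\quad\int z^4d\mu=\frac3{(n+1)(n+3)},\quad\int Y^2d\mu=\frac{2n}{(n+1)^2(n+3)}.$$
Taylor expansion gives
$$\|1+\rho\|_2^2\;\mathcal E[g_\varepsilon]=2\|\rho\|_2^2+\frac23\int\rho^3d\mu-\frac16\int\rho^4d\mu-\frac12\|\rho\|_2^4+O(\varepsilon^5).$$
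Therefore $\mathcal E[g_\varepsilon]\sim2\varepsilon^2/(n+1)$ and
$$\mathcal I[g_\varepsilon]-\frac n2\,\mathcal E[g_\varepsilon]\sim\frac{2n\,\varepsilon^4}{(n+1)(n+2)(n+3)}\sim\frac n{2m_*}\,\mathcal E[g_\varepsilon]^2 .$$
It follows that
$$\frac{\mathcal I[g_\varepsilon]}{e^{2\mathcal E[g_\varepsilon]/m}-1}=\frac{mn}4\Big[1+\Big(\frac1{m_*}-\frac1m\Big)\mathcal E[g_\varepsilon]+o(\varepsilon^2)\Big].$$
Thus $L(m)\le mn/4$ for every $m$, and $L(m)<mn/4$ if $m<m_*$. This proves Theorem B′ and, by Proposition 2, Theorem B. $\square$

### 5.2. Proof of Theorem C

The statement on profiles is contained in Lemma 3 and Proposition 4. If $m>n$, maximizers of $J$ exist, and by Lemma 1 each is a rotation of some $f_\lambda$. Part (i) then follows from Proposition 2.

For (ii), let $n<m<m_*$. We know that $\Lambda_\star\le L(m)<mn/4$. It remains to show that the infimum $L(m)$ is attained by some $f_\lambda$ with $\lambda>n$.

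Take $\Lambda_j\downarrow L(m)$ with $\Lambda_j>L(m)$. For $\Lambda=\Lambda_j$, the maximum of $J$ is positive. It is attained at some $f_{\lambda_j}$ with $\lambda_j>n$ and $4I(\lambda_j)=m\lambda_j-4\Lambda_j$. By (4), $I(\lambda_j)$ is bounded, and hence so is $\lambda_j$. Along a subsequence, $\lambda_j\to\lambda\ge n$. By continuity,
$$4I(\lambda)\ge mn-4L(m)>0,\qquad E(\lambda)\ge\frac m2\log\Big(1+\frac{I(\lambda)}{L(m)}\Big).$$
So $\lambda>n$, and $f_\lambda$ attains the infimum. Therefore $L(m)=\Lambda_{\rm s}(\gamma)$. At $\Lambda=\Lambda_{\rm s}(\gamma)$, both $1$ and $f_\lambda$ maximize $J$, and Proposition 2 provides a radial and a non-radial extremal. $\square$

## Concluding remarks

The symmetry range of (1) is now characterized for all admissible parameters. Its boundary is explicit for $\gamma=d/4$ and for $\gamma\ge\gamma_*$. In between, it is a minimum along the single curve $\lambda\mapsto(I(\lambda),E(\lambda))$, and we have no closed formula for it.

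There is, however, an explicit estimate in that range. The function $1/L(m)$ is a supremum of convex functions of $1/m$, hence convex. If $\frac1m=\frac{1-\vartheta}n+\frac\vartheta{m_*}$ with $0<\vartheta<1$, Theorems A′ and B′ give
$$\frac1{\Lambda_{\rm s}(\gamma)}\le\frac{1-\vartheta}{\Lambda_\star}+\frac{4\vartheta}{n\,m_*}.$$

For fixed $\gamma>d/4$, the function $\Lambda\mapsto\sup_\Sigma\big(\mathcal E-\frac m2\log(\mathcal I+\Lambda)\big)$ is convex. Where it is differentiable, all maximizers have the same energy, and hence the same $\lambda$ by Lemma 1. So the extremal of (1) is unique up to sign, dilations and rotations, except for at most countably many values of $\Lambda$. We have not proved that $\Lambda_{\rm s}(\gamma)$ is the only possible exception. This would follow from the strict concavity of $I$ on $(n,\infty)$.
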